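\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gauge invariant rational functions with poles on\\
the arrangement of scattering channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be the set of linear forms $(\sum_{i\in I}p_i)^2$ in the
Mandelstam invariants of $n$ massless particles. Consider sums of
fractions whose denominators are products of $n-3$ elements of $\Delta$
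and whose numerators have the degree dictated by power counting.
Arkani-Hamed, Rodina and Trnka conjectured that gauge invariance singles
out the tree amplitudes of gluons and of gravitons among these sums.
We prove the conjecture for gluons, for every $n$ and without ordering the
particles, and we disprove it for gravitons for every $n\ge17$. We also
prove the conjecture of Barreiro and Medina that the gauge invariant gluon
functions which vanish when all polarizations are mutually orthogonal form
a space of dimension $(n-3)!$. The main tool is the decomposition by flats
due to Horiuchi and Terao.

\noindent
{\it Mathematics Subject Classification (2020): 52C35, 81T13, 13A50}
\end{abstract}

\section{Introduction and main results}

Fix a field $\bK$ of characteristic zero and an integer $n\ge4$. Put
$N=n-1$ and $[m]=\{1,\dots,m\}$. Let $P$ be the commutative $\bK$-algebra
generated by $s_{ij}=s_{ji}$, $z_{ij}=z_{ji}$ and $w_{ij}$
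($i,j\in[n]$, $i\ne j$), subject to
\[
\sum_{j\ne i}s_{ij}=0,\qquad \sum_{j\ne i}w_{ij}=0\qquad(i\in[n]).
\]
The generators stand for the scalar products
\[
s_{ij}=p_i\cdot p_j,\qquad z_{ij}=\eps_i\cdot\eps_j,\qquad
w_{ij}=\eps_i\cdot p_j
\]
of the momenta and polarizations of $n$ massless particles in a spacetime
of unrestricted dimension. Here
$p_i\cdot p_i=\eps_i\cdot p_i=\eps_i\cdot\eps_i=0$ and $\sum_ip_i=0$.
The {\bf momentum degrees} of $s_{ij}$, $w_{ij}$, $z_{ij}$ are $2$, $1$,
$0$. An element has {\bf spin} $h$ if it is homogeneous of degree $h$ in
each $\eps_i$. Gluons have spin one and gravitons have spin two.
The substitution $\eps_i\mapsto\eps_i+tp_i$ is generated by the derivation
$W_i$ which satisfies
\[
W_iz_{ij}=w_{ji},\qquad W_iw_{ij}=s_{ij}\qquad(j\ne i)
\]
and kills the other generators. A function is {\bf gauge invariant} if it
is killed by $W_1,\dots,W_n$.

Let $E$ be the edge set of the complete graph on $[N]$, regarded as a basis
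of $\bK^E$. For $I\subseteq[N]$ define the linear form
$t_I(x)=\sum_{e\subseteq I}x_e$ on $\bK^E$. Eliminating the $s_{in}$, we
identify the subalgebra $S=\bK[s_{ij}]$ of $P$ with the coordinate ring of
$V:=\ker t_{[N]}$. Let $\bF$ be its field of fractions. A {\bf channel} is
a subset $I\subset[N]$ with $2\le|I|\le N-1$. Put
\[
s_I:=t_I|_V=\tfrac12\Bigl(\sum_{i\in I}p_i\Bigr)^2,\qquad
\Delta:=\{s_I\mid I\text{ is a channel}\}.
\]
Subsets containing $n$ give no further forms, because a subset of $[n]$
and its complement have opposite total momenta.

\begin{definition}
Let $\G^d_q(h)$ be the $\bK$-vector space of the functions which are killed
by $W_1,\dots,W_{n-1}$ and are sums of fractions
\[
\frac{f}{s_{I_1}\cdots s_{I_q}},
\]
where $f\in P$ has spin $h$ and momentum degree $d$, and $I_1,\dots,I_q$
are arbitrary channels, repetitions being allowed.
\end{definition}

Two channels {\bf cross} if they meet and neither contains the other. A set
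of pairwise noncrossing channels has at most $N-2=n-3$ members. If it has
exactly $N-2$, we call it a {\bf binary tree}; these sets correspond to the
cubic Feynman trees. For any set $T$ of channels write
$s_T=\prod_{I\in T}s_I$. An {\bf ordering} is a permutation
$\alpha=(1,\alpha_2,\dots,\alpha_N)$ of $[N]$ which begins with $1$. Let
$A_\alpha$ be the color-ordered Yang--Mills tree amplitude for the cyclic
order $(\alpha,n)$. We use only the following standard consequence of the
Feynman rules \cite{dix,bcj}:
\begin{quote}
(YM) $A_\alpha$ is nonzero and gauge invariant, and
$A_\alpha=\sum_Tf_T/s_T$. The sum is over the binary trees all of whose
members are intervals of $\alpha$, and each $f_T\in P$ has spin one and
momentum degree $n-2$.
\end{quote}
Similarly the tree amplitude of Einstein gravity lies in
$\G^{2n-4}_{n-3}(2)$.

Arkani-Hamed, Rodina and Trnka \cite{art} showed that these amplitudes are
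determined by gauge invariance and power counting if every denominator is
assumed to be of the form $s_T$. They conjectured that this assumption,
called locality, is superfluous. For gluons we prove that it is.

\begin{theorem}
\label{gluon}
{\rm(1)} If $d<n-2$, or if $d=n-2$ and $q<n-3$, then $\G^d_q(1)=0$.

{\rm(2)} The $(n-2)!$ amplitudes $A_\alpha$ form a basis for
$\G^{n-2}_{n-3}(1)$.
\end{theorem}

\begin{corollary}
\label{ordered}
An element of $\G^{n-2}_{n-3}(1)$ which can be written using only channels
that are intervals of $\alpha$ is a constant multiple of $A_\alpha$.
\end{corollary}

The next result makes no assumption on the denominators.

\begin{theorem}
\label{basis}
The gauge invariant elements of $\bF\otimes_SP$ which have spin one and
vanish at $z=0$ form an $\bF$-vector space of dimension $(n-3)!$. It is
spanned by the $A_\alpha$.
\end{theorem}

For gravitons the conjecture is false, even if one adds Bose symmetry and
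forbids multiple poles.

\begin{theorem}
\label{graviton}
Let $n\ge17$. Then $\G^{2n-4}_{n-3}(2)$ contains a nonzero gauge invariant
function which is symmetric in all $n$ particles and whose denominators are
products of $n-3$ distinct forms $s_{ij}$. It is not a multiple of the
Einstein amplitude.
\end{theorem}

We do not know the least $n$ for which uniqueness fails. It does hold for
all $n$ in the following variant. Introduce second polarizations
$\tilde\eps_i$, with variables $\tilde z_{ij}$, $\tilde w_{ij}$ and
derivations $\widetilde W_i$, but admit no products
$\eps_i\cdot\tilde\eps_j$.

\begin{theorem}
\label{double}
Consider the sums of fractions $f/(s_{I_1}\cdots s_{I_{n-3}})$, where $f$
is a polynomial in $s,z,w,\tilde z,\tilde w$ of momentum degree $2n-4$
which has spin one in $\eps$ and in $\tilde\eps$. Those killed by $W_i$ and
$\widetilde W_i$ for all $i\le n-1$ form a $\bK$-vector space of dimension
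at most one.
\end{theorem}

The gravity amplitude in its double copy form \cite{bcj,dut} is a nonzero
element of this space.

\begin{example}
{\rm
Let $n=4$, so that $\Delta=\{s_{12},s_{13},s_{23}\}$. The proof of
Theorem~\ref{gluon} shows that an element of $\G^2_1(1)$ is determined by
its terms which are linear in $z$ and contain $z_{34}$. Their sum is
$z_{34}$ times
\[
\Bigl(\frac{\kappa_{23}}{s_{23}}-\frac{\kappa_{13}}{s_{13}}\Bigr)w_{13}w_{23}
+\Bigl(\frac{\kappa_{23}}{s_{23}}-\frac{\kappa_{12}}{s_{12}}\Bigr)w_{12}w_{23}
+\Bigl(\frac{\kappa_{12}}{s_{12}}-\frac{\kappa_{13}}{s_{13}}\Bigr)w_{13}w_{21},
\]
where $\kappa_{12}+\kappa_{13}+\kappa_{23}=0$. The choice
$(\kappa_{12},\kappa_{13},\kappa_{23})=(-1,0,1)$ gives
\[
\frac{s_{23}w_{13}w_{24}+s_{13}w_{14}w_{23}}{s_{12}s_{23}},
\]
as in the four-gluon amplitude. For $n=5$ there are $10$ channels, hence
$55$ possible denominators, and only the $15$ of the form $s_T$ are needed.
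The space $\G^3_2(1)$ has dimension $6$, and its span over $\bF$ has
dimension $2$.
}
\end{example}

\begin{remark}
{\rm
The relation to earlier work is as follows.

(1) Rodina \cite{rod} gave detailed proofs of the results of \cite{art} by
means of soft limits. For gluons he also allowed arbitrary products of the
intervals of one ordering, so in Corollary~\ref{ordered} only the proof is
new. The forms attached to one ordering are linearly independent, whereas
$\Delta$ is far from independent. To our knowledge the case of all channels
and the graviton case were open.

(2) Theorem~\ref{basis} was conjectured by Barreiro and Medina \cite{bam},
who verified it for $n\le7$. See also \cite{bom,rod}.

(3) The idea behind Theorems~\ref{gluon} and \ref{double} is that of
Horiuchi and Terao \cite{hot}, who built on \cite{brv,ter}. They filter the
rational functions with poles on an arrangement by the degrees of
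numerators and denominators, and split each graded piece over the flats of
the arrangement. Here this turns one identity among fractions into a
separate linear condition on each flat. Only the flats of binary trees
admit a solution, and this is the origin of locality.

(4) Spanning trees are known to occur in explicit formulas for the
amplitudes \cite{dut}; in Section~2 we derive them from gauge invariance.
The equation $\iota_sc=0$ below comes from the Aomoto complex of the braid
arrangement, and Lemma~\ref{bound} also follows from \cite{yuz}. The
reduction to combs is that of \cite{ddm}. The matrix in the proof of
Theorem~\ref{basis} is a matrix of doubly ordered scalar amplitudes
\cite{chy}.
}
\end{remark}

\section{The alternating form $c(A)$}

Eliminate $w_{in}$ for $i\in[N]$. Then the $z_{ij}$ and $w_{ij}$ with
$i,j\in[N]$ are algebraically independent over $\bF$. For $U\subseteq[N]$,
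let $P_U$ be the $\bF$-span of the monomials in these variables which have
degree one in $\eps_i$ for $i\in U$ and degree zero in the other
polarizations. On $P_U$ one has
\[
W_i=D_i+\sum_{k}s_{ik}\frac{\partial}{\partial w_{ik}},\qquad
D_i:=\sum_jw_{ji}\frac{\partial}{\partial z_{ij}}\qquad(i\in[N]).
\]
Write $H^{(a)}$ for the part of $H$ of degree $a$ in $z$, and
$\langle m,H\rangle$ for the coefficient of a monomial $m$ in $H$.

We draw a monomial of $P_U$ as a graph on $[N]$, with an arrow $i\to j$ for
$w_{ij}$ and a marked edge for $z_{ij}$. Following the arrows from any
vertex, one arrives at a marked edge, at a vertex outside $U$, or at a
directed cycle. The two ends of an arrow have the same destination. So the
component of a marked edge, or of a vertex outside $U$, is a tree whose
arrows point towards that edge or vertex.

Let $\theta$ be a tree. For a vertex $i$ of $\theta$, let $\theta_i$ be the
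monomial obtained by directing all edges towards $i$. For an edge $e$ of
$\theta$, let $\theta_e$ be the monomial obtained by marking $e$ and
directing the other edges towards it. Let $\chi$ be a function from the
vertices of $\theta$ to $\{\pm1\}$ with opposite values at adjacent
vertices.

\begin{lemma}
\label{tree}
Let $H\in P_U$.

{\rm(1)} Let $\theta$ be a tree with vertices in $U$, and let
$\mu\in P_{U\setminus\theta}$ be a monomial with no arrow ending in
$\theta$. Then
\[
\sum_{i\in\theta}\chi(i)\,\langle\theta_i\mu,D_iH\rangle=0 .
\]

{\rm(2)} If $D_iH=0$ for all $i\in U$, then $H=H^{(0)}$.
\end{lemma}

\noindent
{\it Proof.}
A monomial is sent to $\theta_i\mu$ by $D_i$ exactly when it arises from
$\theta_i\mu$ by turning one arrow $j\to i$ into a marked edge. Hence
\begin{equation}
\label{incidence}
\langle\theta_i\mu,D_iH\rangle=\sum_{e\ni i}\langle\theta_e\mu,H\rangle,
\end{equation}
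where $e$ runs over the edges of $\theta$ at $i$. The two ends of an edge
have opposite signs, so (1) follows.

A monomial which contains a marked edge $e$ has the form $\theta_e\mu$,
where $\theta$ is the component of $e$. Under the hypothesis of (2), the
right side of (\ref{incidence}) is zero at every vertex of $\theta$.
Removing leaves one at a time, we find that
$\langle\theta_e\mu,H\rangle=0$ for all edges $e$ of $\theta$. $\square$

\bigskip

Let $\cH$ be the space of the elements of $\bF\otimes_SP$ which have spin
one, vanish at $z=0$ and are killed by $W_1,\dots,W_N$. Let $\Lambda$ be
the space of the alternating $(N-1)$-linear forms on $\bK^E$ which vanish
on every tuple of edges that is not a spanning tree of $[N]$. Contraction
with a vector $x$ in the first argument is denoted by $\iota_x$. We use it
in particular for the generic vector $s=\sum_{e\in E}s_e\,e$ of $V$. We say
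that a form $\gamma$ satisfies the {\bf triangle relations} if
\[
\gamma(e_1,e_2,\varphi)+\gamma(e_2,e_3,\varphi)+\gamma(e_3,e_1,\varphi)=0
\]
for every triangle $\{e_1,e_2,e_3\}$ and every $(N-3)$-tuple $\varphi$ of
edges.

\begin{proposition}
\label{form}
There is an injective $\bF$-linear map $c:\cH\to\bF\otimes\Lambda$ with the
following properties.

{\rm(1)} Up to sign, the value of $c(A)$ on a spanning tree $\theta$ is the
coefficient of $z_{jn}\theta_j$ in $A$, for any $j\in[N]$.

{\rm(2)} $\iota_sc(A)=0$.

{\rm(3)} If $W_nA=0$, then $c(A)$ satisfies the triangle relations.
\end{proposition}

\noindent
{\it Proof.}
Let $A\in\cH$ and $k\in[N]$. Eliminating $w_{nk}=-\sum_{j\ne k}w_{nj}$, we
may write uniquely
\[
A=\sum_{j\in[N]}z_{jn}G_j+\sum_{j\in[N]\setminus\{k\}}w_{nj}H_{jk},
\qquad G_j\in P_{[N]\setminus\{j\}},\quad H_{jk}\in P_{[N]}.
\]
The $G_j$ do not depend on $k$, and $H_{jk}^{(0)}=0$. The equations
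$W_iA=0$ for $i\in[N]$ say that
\begin{equation}
\label{ward}
W_iG_j=0,\qquad W_iH_{jk}=\delta_{ik}G_k-\delta_{ij}G_j .
\end{equation}
Put $g_j=G_j^{(0)}$. The part of the second equation which is free of $z$
is
\[
D_iH_{jk}^{(1)}=\delta_{ik}g_k-\delta_{ij}g_j .
\]
Every monomial of $P_{[N]\setminus\{j\}}$ has the form $\theta_j\mu$, where
$\theta$ is the component of $j$. If $\theta$ misses some vertex $k$, then
Lemma~\ref{tree}(1), applied to $H^{(1)}_{jk}$, gives
$\langle\theta_j\mu,g_j\rangle=0$. Thus only spanning trees occur in $g_j$.
For a spanning tree $\theta$ the same lemma gives
\begin{equation}
\label{reroot}
\chi(j)\langle\theta_j,g_j\rangle=\chi(k)\langle\theta_k,g_k\rangle
\qquad(j,k\in[N]).
\end{equation}

Attach to an arrow $i\to k$ the vector $b_i-b_k$, where $b_1,\dots,b_N$ is
the standard basis of $\mathbb Z^N$. For a list of $N-1$ arrows, let
$\sigma$ be the determinant of their vectors with respect to a fixed basis
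of the lattice of vectors with sum zero. It is $\pm1$ for a spanning tree
and $0$ otherwise. If $e_1,\dots,e_{N-1}$ are the edges of a spanning tree
$\theta$, define
\[
c(A)(e_1,\dots,e_{N-1}):=\sigma(\vec e_1,\dots,\vec e_{N-1})\,
\langle\theta_j,g_j\rangle,
\]
where the arrows $\vec e_r$ point towards $j$. Moving $j$ to an adjacent
vertex reverses one arrow, so by (\ref{reroot}) the value does not depend
on $j$. This defines $c(A)\in\bF\otimes\Lambda$ with property (1).

Suppose that $c(A)=0$. Then every $g_j$ is zero. By (\ref{ward}), the part
of $G_j$ of lowest degree in $z$ is killed by all the $D_i$. So $G_j=0$ by
Lemma~\ref{tree}(2). The same argument then gives $H_{jk}=0$. Therefore $c$
is injective.

To prove (2), take a spanning forest of $[N]$ with two components $\theta$
and $\theta'$, and fix $j\in\theta'$. For $i\in\theta$, the part of
$W_iG_j=0$ which is free of $z$ is
\[
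D_iG_j^{(1)}+\sum_ks_{ik}\,\partial g_j/\partial w_{ik}=0 .
\]
Take the coefficient of $\theta_i\theta'_j$, multiply by $\chi(i)$ and sum
over $i\in\theta$. The first term disappears by Lemma~\ref{tree}(1). Since
only spanning trees occur in $g_j$, we are left with
\[
\sum_{i\in\theta}\sum_{k\in\theta'}\chi(i)\,s_{ik}\,
\langle w_{ik}\theta_i\theta'_j,g_j\rangle=0 .
\]
List the edges of the forest in a fixed order. The number
$\chi(i)\,\sigma(i\to k,\theta_i,\theta'_j)$ is independent of $i$ and $k$,
because $b_i-b_k$ is independent of them modulo the vectors of the forest.
So the last equation says that $\iota_sc(A)$ vanishes on the edges of the
forest. It vanishes trivially on the $(N-2)$-tuples of edges which are not
forests.

Finally let $W_nA=0$. The part of this equation which is free of $z$ is
$\sum_jw_{jn}g_j=0$, that is,
\[
\sum_{j,k\in[N]}w_{jk}g_j=0 .
\]
Take a triangle and a tuple $\varphi$ which together with two sides of the
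triangle forms a spanning tree; in all other cases the triangle relation is
trivial. Direct the triangle cyclically and direct $\varphi$ towards it.
The coefficient of the resulting monomial is the sum of three coefficients
of the $g_j$, one for each deleted side. The vectors of the three sides add
up to zero, so the three determinants
$\sigma(\vec e_1,\vec e_2,\varphi)$, $\sigma(\vec e_2,\vec e_3,\varphi)$
and $\sigma(\vec e_3,\vec e_1,\varphi)$ are equal. This proves (3).
$\square$

\begin{lemma}
\label{bound}
The forms $\gamma\in\bF\otimes\Lambda$ which satisfy $\iota_s\gamma=0$ and
the triangle relations form a space of dimension at most $(N-2)!$.
\end{lemma}

\noindent
{\it Proof.}
The statement makes sense for $N\ge2$ and is clear for $N=2$. We use
induction on $N$. Let $\gamma$ satisfy the triangle relations. If the
vertex $N$ has two neighbors in a spanning tree, a triangle relation
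expresses the value of $\gamma$ through two trees in which $N$ has smaller
degree. So $\gamma$ is determined by the forms
\[
\gamma_k:=\gamma(\{k,N\},\,\cdot\,)\qquad(1\le k\le N-1),
\]
restricted to the edges of $[N-1]$. Each $\gamma_k$ is supported on the
spanning trees of $[N-1]$ and satisfies the triangle relations.

The dimension of the solution space of a linear system cannot decrease
under specialization. Specialize $s$ to
$x=s^\circ+t(\{1,N\}-\{2,N\})$, where $s^\circ$ is the generic vector for
$[N-1]$ and $t$ is an indeterminate. Evaluate $\iota_x\gamma=0$ on tuples
consisting of $\{k,N\}$ and edges of $[N-1]$. This gives equations which
reduce at $t=0$ to $\iota_{s^\circ}\gamma_k=0$. Evaluating on tuples of
edges of $[N-1]$ gives $t(\gamma_1-\gamma_2)=0$. Divide the latter
equations by $t$, and then put $t=0$. By induction the resulting system has
a solution space of dimension at most $(N-2)\cdot(N-3)!$. $\square$

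\section{A decomposition of $c(A)$}

A {\bf flat} is a subspace of $V$ cut out by a subset of $\Delta$. Let
$I(X)\subset S$ be the ideal of a flat $X$. Let $C_q\subset\bF$ be the
$\bK$-span of the fractions $1/(s_{I_1}\cdots s_{I_q})$, and let $C_{q,X}$
be the span of those for which the common zero set of
$s_{I_1},\dots,s_{I_q}$ is $X$. Fix a basis $(h_{X,i})_i$ for each
$C_{q,X}$. The following is the part of \cite[\S3]{hot} that we need. We
include its short proof.

\begin{lemma}
\label{flats}
If $\sum_{X,i}f_{X,i}h_{X,i}=0$ with $f_{X,i}\in S$, then
$f_{X,i}\in I(X)$ for all $X$ and $i$. In particular
$C_q=\bigoplus_XC_{q,X}$.
\end{lemma}

\noindent
{\it Proof.}
Call a term bad if $f_{X,i}\notin I(X)$. Suppose that there are bad terms,
and let $X$ be maximal under inclusion among their flats. Let $v$ be the
order of vanishing along $X$.

A term which is not bad has $v\ge1-q$. Indeed, $I(Y)$ is generated by the
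factors of any denominator occurring in $C_{q,Y}$, so one factor cancels.
A bad term with flat $Y\ne X$ also has $v\ge1-q$. Indeed
$X\not\subseteq Y$, so each of its denominators has a factor which does not
vanish on $X$.

Choose linear coordinates $(x,y)$ on $V$ such that $y$ generates $I(X)$.
The $h_{X,i}$ are linearly independent functions of $y$, homogeneous of
degree $-q$. Hence $\sum_if_{X,i}(x,0)h_{X,i}(y)$ is nonzero and has
$v=-q$. It differs from the whole sum by terms with $v\ge1-q$. So the whole
sum is not zero, which is a contradiction. $\square$

\bigskip

For a set $T$ of pairwise noncrossing channels, listed in some fixed order,
put
\[
t_T:=t_{[N]}\wedge\bigwedge_{I\in T}t_I,\qquad
X_T:=\{x\in V\mid s_I(x)=0\text{ for all }I\in T\}.
\]
The {\bf children} of $I\in T\cup\{[N]\}$ are the maximal proper subsets of
$I$ which are members of $T$ or singletons.

Let $T$ be a binary tree. Then each $I\in T\cup\{[N]\}$ has two children
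$I'$ and $I''$, and $t_I-t_{I'}-t_{I''}$ is the sum of the coordinates of
the edges between $I'$ and $I''$. These $N-1$ sets of edges partition $E$.
So $t_T$ takes the value $\pm1$ on a tuple containing one edge from each
set, and $0$ on every other tuple of edges. In other words,
$t_T\in\Lambda$, and for a spanning tree $\theta$
\begin{equation}
\label{value}
t_T(\theta)=
\begin{cases}
\pm1&\text{if every }I\in T\text{ is connected in }\theta,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $t_T\ne0$, and $X_T$ has codimension $N-2$ in $V$.

\begin{lemma}
\label{local}
Let $X$ be a flat of codimension at most $N-2$ in $V$. Suppose that
$0\ne\gamma\in\Lambda$ and that $\iota_x\gamma=0$ for all $x\in X$. Then
the channels $I$ with $s_I|_X=0$ form a binary tree $T$. Moreover $X=X_T$
and $\gamma\in\bK\,t_T$.
\end{lemma}

\noindent
{\it Proof.}
The nonzero $(N-1)$-form $\gamma$ descends to $\bK^E/X$, whose dimension is
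at most $N-1$. So this dimension is $N-1$, and $\gamma$ is a volume form on
$\bK^E/X$. A set of edges which is independent in $\bK^E/X$ extends to a
basis consisting of edges. The form $\gamma$ is nonzero on this basis,
which is therefore a spanning tree. Consequently the three sides of any
triangle are dependent in $\bK^E/X$.

Suppose that $s_I$ and $s_J$ vanish on $X$ and that $I$ and $J$ cross. Pick
$i\in I\setminus J$, $j\in I\cap J$ and $k\in J\setminus I$. The forms
$(t_{[N]},t_I,t_J)$ descend to $\bK^E/X$. On the edges $\{i,j\}$, $\{j,k\}$
and $\{i,k\}$ they take the values
\[
(1,1,0),\qquad(1,0,1),\qquad(1,0,0).
\]
These are independent, which is a contradiction. Thus the channels
vanishing on $X$ are pairwise noncrossing. They cut out a subspace of
codimension $N-2$, so they form a binary tree $T$ with $X=X_T$. Finally
$t_T$ is also a volume form on $\bK^E/X$. $\square$

\bigskip

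Apply Lemma~\ref{local} to $\gamma=t_T$. It shows that the only channels
vanishing on $X_T$ are the members of $T$, and their forms are independent.
Every noncrossing set lies in a binary tree. Hence distinct noncrossing
sets $T'$ have distinct flats $X_{T'}$. By Lemma~\ref{flats}, the fractions
$1/s_{T'}$ with $T'$ noncrossing of a given size are linearly independent
over $\bK$.

Let $T'$ be a noncrossing set with $N-3$ members. Exactly one member of
$T'\cup\{[N]\}$ has three children $J_1,J_2,J_3$. So $T'$ lies in exactly
three binary trees $T_r=T'\cup\{I_r\}$, where $I_1,I_2,I_3$ are the unions
of two of these children. Define signs $\eta_r$ by
$t_{T_r}=\eta_r\,t_{T'}\wedge t_{I_r}$. The identity
\[
t_{I_1}+t_{I_2}+t_{I_3}=t_{J_1\cup J_2\cup J_3}+t_{J_1}+t_{J_2}+t_{J_3}
\]
implies
\begin{equation}
\label{three}
\eta_1t_{T_1}+\eta_2t_{T_2}+\eta_3t_{T_3}=0 .
\end{equation}
We say that a family of constants $(\kappa_T)$, indexed by the binary
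trees, satisfies the {\bf Jacobi relations} if
$\sum_r\eta_r\kappa_{T_r}=0$ for every such $T'$.

The {\bf comb} $T_\alpha$ of an ordering $\alpha$ is the binary tree which
consists of the initial segments of $\alpha$ of lengths $2,\dots,N-1$. The
combs are exactly the binary trees all of whose members contain $1$.

\begin{proposition}
\label{decomp}
Let $q\le N-2$, and let $c\in C_q\otimes\Lambda$ satisfy $\iota_sc=0$.

{\rm(1)} If $q<N-2$, then $c=0$.

{\rm(2)} If $q=N-2$, then
\[
c=\sum_T\kappa_T\,\frac{t_T}{s_T}
\]
for unique constants $\kappa_T$ indexed by the binary trees. They satisfy
the Jacobi relations.

{\rm(3)} A family satisfying the Jacobi relations is determined by its
values on the $(N-1)!$ combs.
\end{proposition}

\noindent
{\it Proof.}
Write $c=\sum_{X,i}h_{X,i}\gamma_{X,i}$ with $\gamma_{X,i}\in\Lambda$. The
values of $\iota_s\gamma_{X,i}$ are linear forms on $V$. Lemma~\ref{flats},
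applied to each value of $\iota_sc=0$, shows that they vanish on $X$. Thus
\[
\iota_x\gamma_{X,i}=0\qquad(x\in X).
\]
Every flat which occurs has codimension at most $q$. By Lemma~\ref{local},
$\gamma_{X,i}$ can be nonzero only if $q=N-2$ and $X=X_T$ for a binary tree
$T$, and then $\gamma_{X,i}\in\bK\,t_T$. In this case $C_{q,X}$ is spanned
by $1/s_T$, because no other channels vanish on $X_T$. This proves (1) and
the expansion in (2).

Since $t_{[N]}(s)=0$ and $t_I(s)=s_I$, contraction with $s$ removes one
channel at a time:
\begin{equation}
\label{contract}
\iota_s\sum_T\kappa_T\frac{t_T}{s_T}
=(-1)^{N-2}\sum_{T'}\Bigl(\sum_{r=1}^3\eta_r\kappa_{T_r}\Bigr)
\frac{t_{T'}}{s_{T'}} .
\end{equation}
Here $T'$ runs over the noncrossing sets with $N-3$ members. The fractions
$1/s_{T'}$ are independent and $t_{T'}\ne0$. The Jacobi relations follow.

For (3), suppose that $T$ is not a comb. Let $J$ be a maximal member of $T$
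which does not contain $1$. Then the other child of the parent of $J$
contains $1$. Hence, in the other two binary trees containing
$T\setminus\{J\}$, the channel $J$ is replaced by a channel containing $1$.
The Jacobi relation therefore expresses $\kappa_T$ through trees with fewer
members not containing $1$. Induction finishes the proof. $\square$

\section{Proofs}

\noindent
{\it Proof of Theorem \ref{gluon}.}
Let $A\in\G^d_q(1)$. A monomial of spin one with degree $a$ in $z$ and
degree $b$ in $s$ has momentum degree $n-2a+2b$.

If $d<n-2$, then $a\ge2$ for all monomials of the numerators. So $A\in\cH$
and $c(A)=0$. Hence $A=0$ by Proposition~\ref{form}.

If $d=n-2$, then $a=b+1$. So $A\in\cH$, and the terms linear in $z$ have
numerators free of $s$. Therefore $c(A)\in C_q\otimes\Lambda$. By
Propositions~\ref{form} and \ref{decomp}, we have $A=0$ when $q<n-3$. When
$q=n-3$, the function $A$ is determined by constants $\kappa_T(A)$, and
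these in turn by the $(n-2)!$ values $\kappa_{T_\beta}(A)$ on the combs.

By (YM) and the independence of the fractions $1/s_T$, we have
$\kappa_T(A_\alpha)=0$ unless $T$ consists of intervals of $\alpha$. An
interval containing $1$ is an initial segment. So
$\kappa_{T_\beta}(A_\alpha)=0$ for $\beta\ne\alpha$. Since $A_\alpha\ne0$,
it follows that $\kappa_{T_\alpha}(A_\alpha)\ne0$. Thus the $A_\alpha$ form
a basis. $\square$

\bigskip

\noindent
{\it Proof of Corollary \ref{ordered}.}
For such an element $A$, the values of $c(A)$ lie in the sum of the spaces
$C_{N-2,X}$ for which $X$ is cut out by intervals of $\alpha$. If
$\beta\ne\alpha$, then $X_{T_\beta}$ is not such a flat, because the only
channels vanishing on it are the independent members of $T_\beta$. So
$\kappa_{T_\beta}(A)=0$ by Lemma~\ref{flats}. Hence $A$ is a multiple of
$A_\alpha$. $\square$

\bigskip

\noindent
{\it Proof of Theorem \ref{basis}.}
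By Proposition~\ref{form} and Lemma~\ref{bound}, the dimension is at most
$(N-2)!=(n-3)!$. The $A_\alpha$ belong to the space. It remains to show
that their span over $\bF$ has at least this dimension.

By Proposition~\ref{decomp}(3) and the proof of Theorem~\ref{gluon}, every
solution of the Jacobi relations is $(\kappa_T(A))$ for some $\bK$-linear
combination $A$ of the $A_\alpha$. By (\ref{three}), the numbers
$\kappa_T=t_T(\theta)$ are a solution for each spanning tree $\theta$. It
is therefore enough to find a nonsingular square submatrix of size $(N-2)!$
in the matrix
\[
m(\theta,\theta')=\sum_T\frac{t_T(\theta)\,t_T(\theta')}{s_T}.
\]

For permutations $\rho,\rho'$ of $\{2,\dots,N-1\}$, let $\theta$ be the
path $(1,\rho,N)$ and let $\theta'$ be the path $(N,1,\rho')$. In both,
list the edge at $N$ first. Suppose that $T$ contributes to
$m(\theta,\theta')$ and that $N\in I\in T$. By (\ref{value}), $I$ is
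connected in $\theta'$, so $1\in I$. It is also connected in $\theta$, so
$I=[N]$, which is impossible. Hence only trees $T$ with no member
containing $N$ contribute.

For such a tree, every $t_I$ with $I\in T$ vanishes on the edges at $N$.
So $t_T(\theta)=v_T(\rho)$ and $t_T(\theta')=v_T(\rho')$, where
$v_T(\rho)$ is the value of $\bigwedge_{I\in T}t_I$ on the path
$(1,\rho)$. Our submatrix is thus
\[
\Bigl(\sum_T v_T(\rho)\,v_T(\rho')/s_T\Bigr)_{\rho,\rho'} .
\]
For the comb of $(1,\rho,N)$, the vector $v_T$ is, up to sign, the unit
vector indexed by $\rho$. Specialize $s_e=1$ for all edges of $[N-1]$, and
choose the remaining coordinates so as to obtain a point of $V$. Then every
$s_T$ which occurs is a positive integer, and the submatrix is rational and
positive definite. Its determinant is therefore a nonzero element of $\bF$.
$\square$

\bigskip

\noindent
{\it Proof of Theorem \ref{double}.}
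Let $M$ be an element of the space. A monomial of a numerator with degrees
$a$, $\tilde a$, $b$ in $z$, $\tilde z$, $s$ satisfies $a+\tilde a=b+2$.
Expand $M$ in a monomial basis in the variables $\tilde z,\tilde w$. Each
coefficient is killed by $W_1,\dots,W_N$. The coefficient of a monomial
free of $\tilde z$ contains only terms with $a\ge2$, so it is zero by
Proposition~\ref{form}. Thus $M$ vanishes at $\tilde z=0$, and by symmetry
also at $z=0$. It follows that $M\in\cH\otimes_{\bF}\cH$.

The element $(c\otimes c)(M)$ determines $M$. It depends only on the terms
with $a=\tilde a=1$, so it lies in $C_{N-2}\otimes\Lambda\otimes\Lambda$.
It is killed by $\iota_s$ acting on either factor $\Lambda$. Applying
Lemmas~\ref{flats} and \ref{local} to both factors, as in
Proposition~\ref{decomp}, we get
\[
(c\otimes c)(M)=\sum_T\kappa_T\,\frac{t_T\otimes t_T}{s_T}.
\]
Now (\ref{contract}), applied to the first factor, gives
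$\sum_r\eta_r\kappa_{T_r}t_{T_r}=0$ for every $T'$. The forms $t_{T_r}$
have distinct kernels $X_{T_r}$, so no two are proportional. Comparison
with (\ref{three}) yields $\kappa_{T_1}=\kappa_{T_2}=\kappa_{T_3}$.

Hence $\kappa_T$ does not change when one member of $T$ is replaced. Such
replacements connect every binary tree to a comb, by the proof of
Proposition~\ref{decomp}(3). They also connect the combs of two orderings
which differ by an adjacent transposition. So all $\kappa_T$ are equal.
$\square$

\bigskip

The counterexample for gravitons rests on a gauge invariant polynomial
which lies in the ideal generated by a few of the $s_{ij}$. Such a
numerator cancels one pole.

\bigskip

\noindent
{\it Proof of Theorem \ref{graviton}.}
Let $\Phi_i=p_i\otimes\eps_i-\eps_i\otimes p_i$ be the field strength, so
that
\[
x\cdot\Phi_i\cdot y=(x\cdot p_i)(\eps_i\cdot y)-(x\cdot\eps_i)(p_i\cdot y).
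\]
It is unchanged by $\eps_i\mapsto\eps_i+tp_i$. For distinct particles
$u,v,i,j,k,l$, let $\Theta(u,v;i,j,k,l)\in P$ be the determinant of the
$4\times4$ matrix with rows
\[
(\eps_u\cdot G\cdot\eps_v,\ \ \eps_u\cdot G\cdot p_v,\ \
p_u\cdot G\cdot\eps_v,\ \ p_u\cdot G\cdot p_v),
\qquad G=1,\ \Phi_i\Phi_j,\ \Phi_k,\ \Phi_l .
\]
Gauge transformations of $\eps_u$ and $\eps_v$ act by elementary column
operations. So $\Theta$ is gauge invariant. It has momentum degree $8$,
degree two in $\eps_u$ and $\eps_v$, and degree one in
$\eps_i,\eps_j,\eps_k,\eps_l$. Put
\[
\Gamma(u,v;i,j,k,l)=\{uv,\ ui,\ ij,\ jv,\ uk,\ kv,\ ul,\ lv\}.
\]
The entries of the last column are $s_{uv}$,
\[
s_{ui}w_{ij}w_{jv}-s_{ui}z_{ij}s_{jv}-w_{iu}s_{ij}w_{jv}+w_{iu}w_{ji}s_{jv},
\]
$s_{uk}w_{kv}-w_{ku}s_{kv}$ and $s_{ul}w_{lv}-w_{lu}s_{lv}$. Hence $\Theta$
lies in the ideal generated by the $s_e$ with $e\in\Gamma$.

Let $\Theta_1,\Gamma_1$ be these objects for $(5,6;1,2,3,4)$, and let
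$\Theta_2,\Gamma_2$ be those for $(7,8;3,4,1,2)$. The sets $\Gamma_1$ and
$\Gamma_2$ are disjoint. Let $Z$ be the edge set of the cycle
$(9,10,\dots,n)$, and let $Z'\subset Z$ be any set of $n-17$ edges. The
polynomials $z_{ij}s_{ij}-w_{ij}w_{ji}$ are gauge invariant. Define
\[
M=\frac{\Theta_1\Theta_2\prod_{ij\in Z}(z_{ij}s_{ij}-w_{ij}w_{ji})}
{\prod_{e\in\Gamma_1\cup\Gamma_2\cup Z'}s_e}.
\]
The numerator is gauge invariant, of spin two and of momentum degree $2n$.
The denominator has $n-1$ distinct factors. They belong to $\Delta$, since
$s_{in}=s_{[N]\setminus\{i\}}$. The numerator is a sum of terms
$s_es_{e'}f$ with $e\in\Gamma_1$, $e'\in\Gamma_2$ and $f$ of momentum
degree $2n-4$. After cancellation each term has $n-3$ distinct factors in
its denominator. Thus $M\in\G^{2n-4}_{n-3}(2)$. The same holds for the sum
$M^{\rm sym}$ of the images of $M$ under all permutations of the particles.

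We show that $M^{\rm sym}\ne0$ by setting $w=0$. The rows of the matrix
defining $\Theta$ become
\begin{gather*}
(z_{uv},0,0,s_{uv}),\qquad
-(z_{ui}s_{ij}z_{jv},0,0,s_{ui}z_{ij}s_{jv}),\\
(0,-z_{uk}s_{kv},s_{uk}z_{kv},0),\qquad
(0,-z_{ul}s_{lv},s_{ul}z_{lv},0).
\end{gather*}
With $\zeta_e=z_e/s_e$ we obtain
\[
M|_{w=0}=\pm B\prod_{e\in Z}z_e\prod_{e\in Z\setminus Z'}s_e,
\]
where
\[
B=(\zeta_{56}\zeta_{12}-\zeta_{51}\zeta_{62})
(\zeta_{53}\zeta_{64}-\zeta_{54}\zeta_{63})
(\zeta_{78}\zeta_{34}-\zeta_{73}\zeta_{84})
(\zeta_{71}\zeta_{82}-\zeta_{72}\zeta_{81}).
\]
Each of the sixteen monomials of $B$ is a simple $2$-regular graph on
$[8]$. We count, with signs, those which consist of two $4$-cycles.

The monomials containing $\zeta_{56}\zeta_{12}$ cancel in pairs in this
count, because exchanging $5$ and $6$ reverses their sign. Among the rest,
those containing $\zeta_{78}\zeta_{34}$ cancel in the same way. There
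remain the four monomials of
\[
\zeta_{51}\zeta_{62}\zeta_{73}\zeta_{84}
(\zeta_{53}\zeta_{64}-\zeta_{54}\zeta_{63})
(\zeta_{71}\zeta_{82}-\zeta_{72}\zeta_{81}).
\]
The two with a plus sign are the pairs of $4$-cycles $(1537)(2648)$ and
$(1548)(2637)$. The two with a minus sign are $8$-cycles. So the signed
count is $2$.

Let $Y$ be a graph on $[n]$ which is the disjoint union of two $4$-cycles
and an $(n-8)$-cycle. Put $s_e=1$ for $e\in Y$ and $s_e=-2/(n-3)$ for all
other pairs $e$. This satisfies $\sum_js_{ij}=0$, and no $s_{ij}$ vanishes.
In $M|_{w=0}$, the coefficient of a monomial in $z$ is, up to sign, a
Laurent monomial in the $s_e$ attached to its own edges. At our point, the
coefficient of $\prod_{e\in Y}z_e$ in $M^{\rm sym}|_{w=0}$ is therefore
$\pm2\,|{\rm Aut}(Y)|$, which is not zero.

Finally, $M^{\rm sym}$ has poles only along the hyperplanes $s_{ij}=0$. The
Einstein amplitude has a pole along $s_{\{1,2,3\}}=0$, where it factorizes
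into two smaller amplitudes. So the two are not proportional. $\square$

\end{document}
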